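\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{mathtools,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\HBC}{\operatorname{HBC}}
\newcommand{\cHBC}{\operatorname{cHBC}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline\partial}

\title[Nonpositive Bisectional Curvature on Total Spaces]{Nonpositive Holomorphic Bisectional Curvature on Total Spaces of Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

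\begin{abstract}
X.~Wang proved that if the total space of a holomorphic vector bundle $E$ over a compact manifold has nonpositive holomorphic bisectional curvature, then so does the base, and $E$ is Griffiths-seminegative. He also showed that the converse fails. We find the missing conditions when the curvature of the tautological line bundle on $\mathbb P(E)$ has constant rank. Over a base of negative bisectional curvature there is exactly one: the null foliation must be holomorphic. We prove that the converse holds for all bundles over curves, and that it fails in every higher dimension and every rank, even for Griffiths-negative bundles. We also extend Wang's characterization of the strictly negative case to weakly $1$-complete bases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
Let $\pi:E\to M$ be a holomorphic vector bundle of rank $r\ge1$ over a connected complex manifold of dimension $n\ge1$, with total space $N$. We ask for which pairs $(M,E)$ the holomorphic bisectional curvature ($\HBC$) of a complete K\"ahler metric on $N$ can be nonpositive.

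\textbf{Notation.} As in \cite{Wang}, a manifold has $\cHBC_{\le0}$ (respectively $\cHBC_{<0}$) if it carries a complete K\"ahler metric with $\HBC\le0$ (respectively $\HBC<0$). We identify $M$ with the zero section and put $N^\times=N\setminus M$. Let $P=\mathbb P(E)$ be the bundle of lines in $E$, of dimension $m=n+r-1$. For a Hermitian metric $h$ on $E$, put
\[
s(w)=|w|_h^2,\qquad \lambda=\ddb s,\qquad \alpha=\ddb\log s .
\]
The form $\alpha$ descends to $P$. The metric $h$ is Griffiths-seminegative exactly when $\alpha\ge0$, and Griffiths-negative exactly when $\alpha>0$. We write $E\le_{\Gr}0$ or $E<_{\Gr}0$ if such a metric exists. We call $h$ \emph{regular} if $\alpha$ is semipositive of constant rank $d$. In that case $D=\ker\alpha\subset T^{1,0}P$ is tangent to a smooth foliation with complex leaves \cite{BK}, the \emph{null foliation}. Griffiths-negative metrics and flat metrics are regular.

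Wu and Yang \cite{WY} used Calabi's ansatz \cite{Calabi} to obtain $\HBC<0$ and $\HBC\le0$ on $\Tot(L^{\oplus r})$, when the curvature of the line bundle $L$ is a negative multiple of a base metric with the same curvature sign. Compact fibrations are studied in \cite{Yang,Wan}. The closest earlier result is \cite[Theorem~1.1]{Wang}. For compact $M$, it characterizes the positive, nonnegative and negative cases. In particular,
\[
N\text{ has }\cHBC_{<0}\iff M\text{ has }\cHBC_{<0}\text{ and }E<_{\Gr}0.
\]
In the remaining case it gives only the implication
\begin{equation}\label{wang}
N\text{ has }\cHBC_{\le0}\ \Longrightarrow\ M\text{ has }\cHBC_{\le0}\text{ and }E\le_{\Gr}0.
\end{equation}
Wang disproves the converse of \eqref{wang} with a line bundle over a threefold.

We show that the converse can fail in two different ways, at the zero section and at infinity. For regular metrics we describe both exactly.

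\begin{theorem}\label{main1}
Let $M$ be compact.
\begin{enumerate}
\item Suppose that $M$ has $\cHBC_{<0}$. Then some neighborhood of the zero section has a K\"ahler metric with $\HBC\le0$ if and only if $E\le_{\Gr}0$.
\item Suppose that $M$ has $\cHBC_{<0}$ and that $E$ has a regular metric. Then $N$ has $\cHBC_{\le0}$ if and only if $D$ is a holomorphic subbundle of $T^{1,0}P$. If $d<m$ and $\Omega$ is any K\"ahler form on $P$, this is equivalent to
\begin{equation}\label{number}
\int_P c_1(T^{1,0}P/D)\wedge\alpha^d\wedge\Omega^{m-d-1}=0.
\end{equation}
\item If $n=1$, the converse of \eqref{wang} holds for every $E$.
\item For every $n\ge2$ and $r\ge1$, there are a projective manifold $M$ with $\cHBC_{\le0}$ and a bundle $E<_{\Gr}0$ such that no neighborhood of the zero section has a K\"ahler metric with $\HBC\le0$. The converse of \eqref{wang} also fails for a regular bundle of rank two over a surface with $\cHBC_{<0}$.
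\end{enumerate}
\end{theorem}

Over a base that is only nonpositively curved, an inequality at the zero section enters as well. A K\"ahler metric on $N$ \emph{induces} the pair $(\omega,h)$ given by its restrictions to $M$ and to the vertical subbundle $E\subset T^{1,0}N|_M$. Let $\Phi$ denote a local potential of $\pi^*\omega$. We say that $(\omega,h)$ satisfies \eqref{C0} if there is $C>0$ such that every holomorphic germ $f(a,b):(\C^2,0)\to\{0<s\le1/C\}$ satisfies
\begin{equation}\label{C0}\tag{$\mathrm C_0$}
\partial_a\partial_{\bar a}\partial_b\partial_{\bar b}\bigl((\Phi+s)\circ f\bigr)+C\,|f_a|_\lambda^2\,|f_b|_\lambda^2\ge0\quad\text{at }0.
\end{equation}
This is a pointwise condition on the curvature of $\omega$, the curvature of $h$, and the first two derivatives of the latter; see \eqref{expand}.

\begin{theorem}\label{main2}
Let $(M,\omega)$ be a compact K\"ahler manifold with $\HBC\le0$, and let $h$ be a regular metric on $E$. The following are equivalent.
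\begin{enumerate}[label=(\alph*)]
\item Some K\"ahler metric on $N$ with $\HBC\le0$ induces $(\omega,h)$.
\item For some $A_1,A_2>0$ and some integer $k\ge3$, the complete K\"ahler metric
\begin{equation}\label{calabi}
\pi^*\omega+\ddb(s+A_1s^2+A_2s^k)
\end{equation}
has $\HBC\le0$.
\item $D$ is holomorphic and $(\omega,h)$ satisfies \eqref{C0}.
\end{enumerate}
\end{theorem}

The potential in \eqref{calabi} is the one used in \cite{Wang} for the negative case. Thus, for regular data, it succeeds whenever any metric does. Our last result weakens the compactness hypothesis in the negative case.

\begin{theorem}\label{main3}
Suppose that $M$ has a smooth plurisubharmonic exhaustion function. Then $N$ has $\cHBC_{<0}$ if and only if $M$ has $\cHBC_{<0}$ and $E<_{\Gr}0$.
\end{theorem}

\begin{remark}
The space $\Tot(E_1\oplus E_2)$ contains each $\Tot(E_i)$ and is a closed submanifold of their product. Hence Theorem~\ref{main1}(2) also decides every direct sum of regular bundles.

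For general seminegative bundles in dimension $n\ge2$, we do not obtain a characterization of $\cHBC_{\le0}$ on all of $N$. Proposition~\ref{global} gives a sufficient condition, and Lemma~\ref{average} and Proposition~\ref{induced} give necessary ones, all without a rank hypothesis. Remark~\ref{generic} shows that constant rank cannot be replaced by generic rank in Theorem~\ref{main1}(2).
\end{remark}

\subsection{Organization of this paper}
Section~2 rewrites $\HBC\le0$ as a linear inequality and evaluates it on radial potentials. Section~3 constructs the metrics. Section~4 proves the necessary conditions and completes Theorem~\ref{main1}(1), (2) and Theorem~\ref{main2}. Section~5 treats curves, Section~6 proves Theorem~\ref{main3}, and Section~7 gives the counterexamples.

\section{Elementary Curvature Identities}

\subsection{A Linear Form of the Curvature Condition}
By a \emph{jet} in a complex manifold we mean a holomorphic germ $f(a,b)$ defined near $0\in\C^2$. In local coordinates put $X=f_a(0)$, $Y=f_b(0)$ and $Z=f_{ab}(0)$. For a closed real $(1,1)$-form $\theta=\sqrt{-1}\,\theta_{i\bar j}dz^i\wedge d\bar z^j$, write $|Y|_\theta^2=\theta_{i\bar j}Y^i\overline{Y^j}$ and
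\begin{equation}\label{Q}
\begin{aligned}
Q_\theta(f)&=\partial_a\partial_{\bar a}|f_b|_\theta^2(0)\\
&=(\partial_X\partial_{\overline X}\theta_{i\bar j})Y^i\overline{Y^j}+2\Re\bigl((\partial_X\theta_{i\bar j})Y^i\overline{Z^j}\bigr)+|Z|_\theta^2 .
\end{aligned}
\end{equation}
We also write $Q_\theta(X,Y,Z)$. This quantity is linear in $\theta$ and compatible with holomorphic pullback, so we omit pullbacks from the notation. For a function $\varphi$, put
\[
Q_\varphi:=Q_{\ddb\varphi}=\partial_a\partial_{\bar a}\partial_b\partial_{\bar b}(\varphi\circ f)(0).
\]

If $\theta$ is K\"ahler, the Bochner formula gives
\begin{equation}\label{bochner}
Q_\theta=|\nabla_af_b|_\theta^2-R^\theta(X,\overline X,Y,\overline Y).
\end{equation}
Since $Z$ is arbitrary, $\HBC_\theta\le0$ is equivalent to $Q_\theta\ge0$. In that case, holomorphic sections of the tangent bundle along holomorphic maps have plurisubharmonic squared norm.

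Put $\|f\|=|X||Y|+|\nabla_af_b|$ for a background Hermitian metric. Locally, $|Q_\theta|\le C\|\theta\|_{C^2}\|f\|^2$. We call $\theta$ \emph{strict} at a point if $Q_\theta\ge c\|f\|^2$ there for some $c>0$. Taking $X=0$ and then using \eqref{bochner}, we see that $\theta$ is strict at a point exactly when it is positive with $\HBC<0$ there.

\subsection{Radial Potentials}
Let $h$ be Griffiths-seminegative and let $f$ be a jet in $N^\times$. Let $(X,Y,Z)$ refer to its projection to $P$. With $u=\log s\circ f$, put
\[
\sigma=u_a(0),\qquad\tau=u_b(0),\qquad p=u_{ab}(0).
\]
Multiplying $f$ by a holomorphic function, we can prescribe $s(f(0))>0$ and $\sigma,\tau,p\in\C$ without changing the projection. Define
\[
W=\sigma Y+\tau X,\qquad B=|X|_\alpha^2|Y|_\alpha^2+|\alpha(X,\overline Y)|^2,
\]
\[
\Xi=(|X|_\alpha^2+|\sigma|^2)(|Y|_\alpha^2+|\tau|^2).
\]
Since $\lambda=s(\alpha+\sqrt{-1}\,\partial\log s\wedge\overline\partial\log s)$, we have $|f_a|_\lambda^2|f_b|_\lambda^2=s^2\Xi$. Expanding $|W|_\alpha^2$ and using $2|\sigma\tau||\alpha(X,\overline Y)|\le|\sigma\tau|^2+|\alpha(X,\overline Y)|^2$ gives
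\begin{equation}\label{Xi}
\Xi\le B+|W|_\alpha^2+2|\sigma\tau|^2 .
\end{equation}

\begin{lemma}\label{radial}
Let $F=F(s)$ be smooth and put $F_j=(s\,d/ds)^jF$. If $F_1,F_2>0$, then
\begin{align*}
Q_F={}&F_1Q_\alpha\Bigl(X,Y,Z+\frac{F_2}{F_1}W\Bigr)+F_2B+\Bigl(F_3-\frac{F_2^2}{F_1}\Bigr)|W|_\alpha^2\\
&+F_2\Bigl|p+\frac{F_3}{F_2}\sigma\tau\Bigr|^2+\Bigl(F_4-\frac{F_3^2}{F_2}\Bigr)|\sigma\tau|^2 .
\end{align*}
In particular,
\begin{equation}\label{power}
Q_{s^k}=s^k\bigl(kQ_\alpha(X,Y,Z+kW)+k^2B+k^2|p+k\sigma\tau|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $I=2\Re(\bar\sigma u_{ab\bar b}+\bar\tau u_{ab\bar a})$. The chain rule gives
\[
Q_F=F_1Q_\alpha(X,Y,Z)+F_2(B+|p|^2+I)+F_3\bigl(|W|_\alpha^2+2\Re(p\,\overline{\sigma\tau})\bigr)+F_4|\sigma\tau|^2.
\]
By \eqref{Q} and $d\alpha=0$, for real $c$ we have
\[
Q_\alpha(X,Y,Z+cW)=Q_\alpha(X,Y,Z)+cI+c^2|W|_\alpha^2.
\]
Take $c=F_2/F_1$ and complete the square in $p$.
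\end{proof}

For $\alpha>0$, formula \eqref{power} is a form of the curvature computation for $\ddb s^k$ in \cite[Section~5]{Wang}. We need it for degenerate $\alpha$ as well.

\section{Calabi Metrics in the Nonpositive Case}

In this section $(M,\omega)$ is compact K\"ahler with $\HBC\le0$, and $h$ is Griffiths-seminegative. No rank condition is imposed. The form $\pi^*\omega+\lambda$ is K\"ahler, since $\lambda$ is semipositive and is positive along the fibers.

\begin{proposition}\label{near}
If \eqref{C0} holds, there are $A_1,\delta>0$ such that $Q_\omega+Q_{s+A_1s^2}\ge0$ on $\{s\le\delta\}$.
\end{proposition}

\begin{proof}
Use \eqref{power} with $k=1$ and $p=-\sigma\tau$. Then \eqref{C0} gives
\begin{equation}\label{C0P}
Q_\omega(X,Y,Z)+t\bigl(Q_\alpha(X,Y,Z+W)+B\bigr)+Ct^2\Xi\ge0
\end{equation}
for all jets in $P$, all $\sigma,\tau\in\C$ and $0<t\le1/C$.

Put $A_1=36C$, $\delta=1/(4A_1)$ and $F=s+A_1s^2$. For $0<s\le\delta$ we have $F_1\le3s/2\le1/C$, $F_2\le2s$ and $c:=F_2/F_1\in[1,2]$. Moreover,
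\[
F_2-F_1=2A_1s^2,\qquad F_3-\frac{F_2^2}{F_1}=\frac{2A_1s^3}{F_1},\qquad F_4-\frac{F_3^2}{F_2}=\frac{4A_1s^3}{F_2}.
\]
Lemma~\ref{radial} and \eqref{Xi} therefore give
\[
Q_F\ge F_1\bigl(Q_\alpha(X,Y,Z+cW)+B\bigr)+A_1s^2\Xi.
\]
Apply \eqref{C0P} with $t=F_1$ and with $(c\sigma,c\tau)$ in place of $(\sigma,\tau)$. This replaces $W$ by $cW$ and multiplies $\Xi$ by at most $16$. Hence
\[
Q_\omega+Q_F\ge(A_1-36C)s^2\Xi=0.
\]
The inequality extends to the zero section by continuity.
\end{proof}

\begin{proposition}\label{automatic}
If $\HBC_\omega<0$, then \eqref{C0} holds.
\end{proposition}

\begin{proof}
At a point of $M$, choose normal coordinates $z$ and a holomorphic frame in which
\[
h=\operatorname{Id}+\Theta_{i\bar j}z^i\bar z^j+O(|z|^3).
\]
Here the $\Theta_{i\bar j}$ are sesquilinear forms, and $\Theta_{X\overline X}\ge0$ for all $X$. By compactness these choices can be made with uniform bounds, so the constants below are uniform.

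Write $f=(z(a,b),w(a,b))$. In this proof $(X,Y,Z)$ refers to $z(a,b)$. Put
\[
\xi=w_a,\qquad\zeta=w_b,\qquad H=h(z(a,b)),\qquad\varrho=|X||Y|+|Z|.
\]
Then $Q_\omega\ge c\varrho^2$ for some $c>0$, and
\[
|f_a|_\lambda^2=|\xi|^2+\Theta_{X\overline X}(w,w),\qquad |f_b|_\lambda^2=|\zeta|^2+\Theta_{Y\overline Y}(w,w).
\]
Since $H_a=H_b=H_{ab}=0$ at the origin, the Leibniz rule gives
\begin{equation}\label{expand}
\begin{aligned}
Q_s={}&|w_{ab}|^2+\Theta_{X\overline X}(\zeta,\zeta)+\Theta_{Y\overline Y}(\xi,\xi)+H_{ab\bar a\bar b}(w,w)\\
&+2\Re\bigl(\Theta_{X\overline Y}(\zeta,\xi)+H_{ab\bar b}(w,\xi)+H_{ab\bar a}(w,\zeta)\bigr).
\end{aligned}
\end{equation}
We have $|H_{ab\bar a\bar b}(w,w)|\le Cs\varrho^2$ and $|\Theta_{X\overline Y}(\zeta,\xi)|\le C\varrho|f_a|_\lambda|f_b|_\lambda$.

The last two terms need seminegativity at nearby points. For fixed $v$, consider
\[
G(z,Y)=\partial_Y\partial_{\overline Y}h(v,v)-|\partial_Yh(v,\cdot)|_{h^{-1}}^2\ge0.
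\]
At $z=0$, its $(1,0)$-derivative in the direction $(X,Z)$ is $H_{ab\bar b}(v,v)$. A nonnegative function with bounded $C^2$ norm on a fixed ball satisfies $|dG|\le C\sqrt G$ at the center (Glaeser's inequality). Apply this with $|Y|=|v|=1$ and use homogeneity:
\[
|H_{ab\bar b}(v,v)|\le C\varrho\,|v|\,\Theta_{Y\overline Y}(v,v)^{1/2}.
\]
Polarizing with $v=w/|w|+e^{\sqrt{-1}\vartheta}\xi/|\xi|$, we obtain
\[
|H_{ab\bar b}(w,\xi)|\le C\varrho\bigl(|\xi|\,\Theta_{Y\overline Y}(w,w)^{1/2}+|w|\,\Theta_{Y\overline Y}(\xi,\xi)^{1/2}\bigr).
\]
Therefore
\[
2|H_{ab\bar b}(w,\xi)|\le2C\varrho|f_a|_\lambda|f_b|_\lambda+\Theta_{Y\overline Y}(\xi,\xi)+C^2s\varrho^2.
\]
The symmetric estimate holds for $H_{ab\bar a}(w,\zeta)$. Substituting in \eqref{expand} gives
\[
Q_\omega+Q_s\ge(c-C_1s)\varrho^2-C_1\varrho|f_a|_\lambda|f_b|_\lambda .
\]
For $s\le c/(2C_1)$, the right side is at least $-\frac{C_1^2}{2c}|f_a|_\lambda^2|f_b|_\lambda^2$.
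\end{proof}

The condition we use at infinity is that, for some $C>0$,
\begin{equation}\label{Cinf}\tag{$\mathrm C_\infty$}
Q_\alpha(X,Y,Z)\ge-C|X|_\alpha^2|Y|_\alpha^2\quad\text{for all jets in }P.
\end{equation}
By \eqref{bochner} and compactness, it holds whenever $\alpha$ is locally the pullback of a K\"ahler form by a holomorphic map. In particular, it holds if $h$ is regular and $D$ is holomorphic. Indeed, a closed form annihilated by $D$ descends to the local leaf spaces.

\begin{proposition}[Related to Theorem~\ref{main2}]\label{global}
If \eqref{C0} and \eqref{Cinf} hold, then for suitable $A_1,A_2,k$ the form \eqref{calabi} is a complete K\"ahler metric with $\HBC\le0$ inducing $(\omega,h)$.
\end{proposition}

\begin{proof}
Take $A_1$ and $\delta$ from Proposition~\ref{near}. By \eqref{power} and \eqref{Cinf},
\[
Q_{s^j}\ge(j^2-Cj)s^jB\qquad(j\ge1).
\]
Fix an integer $k>\max(C,2)$. Then $Q_{s^k}\ge0$, so the total $Q$ is nonnegative on $\{s\le\delta\}$ for every $A_2>0$. On $\{s\ge\delta\}$ it is at least
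\[
\bigl(A_2(k^2-Ck)s^k-Cs-2CA_1s^2\bigr)B,
\]
which is nonnegative for large $A_2$.

The metric dominates $\pi^*\omega+\lambda$, and $\lambda\ge\sqrt{-1}\,\partial s\wedge\overline\partial s/s$. So the proper function $\sqrt s$ is Lipschitz, and the metric is complete. It induces $(\omega,h)$ because $A_1s^2+A_2s^k$ vanishes to order four along $M$.
\end{proof}

\section{Curvature Obstructions and the Null Foliation}

In this section $M$ is compact K\"ahler, and $\Omega$ is a K\"ahler form on $P$. Write $\rho_t(w)=tw$ for $t\in\C$.

\subsection{Averaging}
Circle averaging was used in \cite[Section~6]{Wang}. We add a global potential for the average.

\begin{lemma}\label{average}
Let $\eta$ be a K\"ahler metric with $\HBC\le0$ on $N$, or on a ball bundle around $M$, inducing $(\omega,h)$. Its circle average $\bar\eta$ has $\HBC\le0$, and
\[
\bar\eta=\pi^*\omega+\ddb\varphi,\qquad\varphi=s+O(|w|^4),
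\]
with $\varphi$ smooth, circle-invariant and plurisubharmonic. Consequently $h$ is Griffiths-seminegative, and $Q_s(f)\ge0$ for every jet $f$ in $N$ with $Q_\omega(f)=0$.
\end{lemma}

\begin{proof}
Linearity gives $Q_{\bar\eta}\ge0$. Let $\nu_t(w)=|\frac{d}{dt}(tw)|_\eta^2$. This is smooth in $(t,w)$. It is plurisubharmonic in $w$, being the squared norm of a holomorphic section. A local potential for the pullback of $\eta$ by $(t,w)\mapsto tw$ shows that
\[
\partial_t\partial_{\bar t}\,\rho_t^*\eta=\ddb\nu_t.
\]
Since $\rho_0^*\eta=\pi^*\omega$, Jensen's formula gives the stated expression for $\bar\eta$, with
\[
\varphi=\frac2\pi\int_{|t|<1}\nu_t\,\log\frac1{|t|}\,dA(t).
\]
This function is circle-invariant and equals $s+O(|w|^3)$. Invariance removes the cubic terms.

Finally, $|t|^{-2}\varphi\circ\rho_t\to s$ in $C^\infty_{\rm loc}$ as $t\to0$. Hence $s$ is plurisubharmonic. The last assertion follows from $Q_\omega+Q_{\varphi\circ\rho_t}=Q_{\rho_t^*\bar\eta}\ge0$.
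\end{proof}

\subsection{Holomorphicity of the Null Foliation}
For a Griffiths-seminegative metric $h$, let $d$ be the maximal rank of $\alpha$. Let $V\subset P$ be the open set where it is attained, and put $D=\ker\alpha|_V$. Over $V$, the kernel $\mathcal K$ of $\lambda$ on $N^\times$ is the lift of $D$ to $\ker\partial s$.

The next lemma is the Stokes argument of \cite[Section~6]{Wang}, in arbitrary dimension and rank. See \cite{Koike} for related results when $d=1$.

\begin{lemma}\label{null}
Let $\varphi$ be a smooth circle-invariant plurisubharmonic function on $N^\times$. Then $\partial\varphi$ and $\ddb\varphi$ annihilate $\mathcal K$.
\end{lemma}

\begin{proof}
We may assume $d<m$. The restriction of $\varphi$ to $\{s=c\}$ descends to a function $\varphi_c$ on $P$. On $\ker\partial s\simeq T^{1,0}P$, the form $\ddb\varphi$ equals
\[
\beta_c=\ddb\varphi_c+(s\,\partial_s\varphi)\alpha\ge0.
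\]
Since $\alpha^{d+1}=0$, Stokes' theorem gives
\begin{align*}
0&=\int_P\ddb(e^{\varphi_c})\wedge\alpha^d\wedge\Omega^{m-d-1}\\
&=\int_Pe^{\varphi_c}\bigl(\beta_c+\sqrt{-1}\,\partial\varphi_c\wedge\overline\partial\varphi_c\bigr)\wedge\alpha^d\wedge\Omega^{m-d-1}.
\end{align*}
Both terms are nonnegative. Hence $\beta_c$ and $\partial\varphi_c$ vanish on $D$. A null vector of a semipositive form lies in its kernel, which proves the lemma.
\end{proof}

The key step is that a bound on a smooth section passes to its $\overline\partial$-derivative, uniformly over all seminegative metrics.

\begin{lemma}\label{disc}
Let $(g_t)$ be any family of Hermitian metrics on a holomorphic vector bundle over a disc. Assume that $|e|_{g_t}^2$ is subharmonic for every $t$ and every local holomorphic section $e$. Let $\varsigma$ be a smooth section with $\sup_{t,z}|\varsigma(z)|_{g_t}<\infty$. Then $\sup_t|\partial_{\bar z}\varsigma|_{g_t}<\infty$ at some point of the disc.
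\end{lemma}

\begin{proof}
Assume $\varsigma\not\equiv0$. Let $q$ be maximal such that $\varsigma,\partial_{\bar z}\varsigma,\dots,\partial_{\bar z}^q\varsigma$ are independent at some point, and take that point as the origin. Nearby, these sections span a subbundle $\mathcal G$ stable under $\partial_{\bar z}$. So $\mathcal G$ is holomorphic.

Trivialize $\mathcal G$ holomorphically near $\{|z|\le R\}$, where $R\le1$. Let $\mu_t(z)$ be the largest $g_t$-norm of a Euclidean unit vector in $\mathcal G_z$. The constants below do not depend on $t$, and they remain valid when $R$ is decreased.

Fix $0\le k\le q$ and $0<\varepsilon\le R-|z|$. Expand
\[
\varsigma(z+x)=\sum_{i+j\le k}c_{ij}x^i\bar x^j+O(|x|^{k+1}),
\]
and define a holomorphic section of $\mathcal G$ by
\[
e(z+x)=\sum_{i+j\le k}c_{ij}\,\varepsilon^{2j}x^{k+i-j}.
\]
On $|x|=\varepsilon$ it equals $x^k\bigl(\varsigma(z+x)+O(\varepsilon^{k+1})\bigr)$. At the center it equals $\varepsilon^{2k}\partial_{\bar z}^k\varsigma(z)/k!$. The maximum principle gives
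\[
|\partial_{\bar z}^k\varsigma(z)|_{g_t}\le C\Bigl(\varepsilon^{-k}+\varepsilon\max_{|x|=\varepsilon}\mu_t(z+x)\Bigr).
\]
These derivatives form a frame of $\mathcal G$, so
\[
\mu_t(z)\le C\Bigl(\varepsilon^{-q}+\varepsilon\max_{|x|=\varepsilon}\mu_t(z+x)\Bigr).
\]
Put $S_t=\sup_{|z|<R}(R-|z|)^q\mu_t(z)$, which is finite. Taking $\varepsilon=(R-|z|)/2$ yields $S_t\le2^qC(1+RS_t)$. If $2^qCR\le1/2$, then $S_t\le2^{q+1}C$. Hence $\mu_t(0)$ is bounded in $t$. Since $\partial_{\bar z}\varsigma(0)\in\mathcal G_0$, the lemma follows.
\end{proof}

\begin{proposition}\label{induced}
Suppose that $h$ is induced by a K\"ahler metric on $N$ with $\HBC\le0$. Then $D$ is holomorphic on $V$.
\end{proposition}

\begin{proof}
Suppose not. Then $\mathcal K$ is not holomorphic either, because it projects isomorphically onto $D$. So there are a small holomorphic disc in $N^\times$ over $V$ and a bounded smooth section $\varsigma$ of $\mathcal K$ along it such that $\partial_{\bar z}\varsigma\notin\mathcal K$ at every point.

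With $\bar\eta$ and $\varphi$ as in Lemma~\ref{average}, put
\[
g_t=\rho_t^*\bar\eta=\pi^*\omega+\ddb(\varphi\circ\rho_t),\qquad t\ne0.
\]
These are K\"ahler metrics with $\HBC\le0$. By Lemma~\ref{null}, $|\varsigma|_{g_t}=|d\pi(\varsigma)|_\omega$ is independent of $t$. Lemma~\ref{disc} then gives a vector $v\notin\mathcal K$ with $\sup_t|v|_{g_t}<\infty$.

The function $t\mapsto|d\rho_t(v)|_{\bar\eta}^2$ is subharmonic on $\C$ and bounded, hence constant. But its expansion at $t=0$ is
\[
|d\pi(v)|_\omega^2+|t|^2|v|_\lambda^2+O(|t|^4),
\]
and $|v|_\lambda>0$. This is a contradiction.
\end{proof}

To pass from the induced metric to an arbitrary regular one, we use the Bedford--Burns formula for the curvature of the normal bundle of a leaf \cite{BB}; see also \cite{KP}. We include the computation.

\begin{lemma}\label{twist}
Let $h$ be regular with $d<m$. The class $-2\pi c_1(T^{1,0}P/D)$ contains a real closed $2$-form $\Gamma$ whose restriction to each leaf is a semipositive $(1,1)$-form. On any open set, $\Gamma|_D=0$ if and only if $D$ is holomorphic there. In particular, $D$ is holomorphic on $P$ if and only if \eqref{number} holds.
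\end{lemma}

\begin{proof}
Along a leaf, $T^{1,0}P/D$ is the holomorphic normal bundle, and $\alpha$ is a metric on it. The Chern connections along the leaves form a smooth partial connection on $\det(T^{1,0}P/D)$. Extend it to a unitary connection, and let $\Gamma$ be $-\sqrt{-1}$ times its curvature.

Choose holomorphic coordinates $(y,x)$ in which a given leaf is $\{x=0\}$. Indices $i,j,k$ refer to $x$, and the index $1$ refers to $y_1$. On the leaf, $\Gamma=\ddb\log\det(\alpha_{i\bar j})$. Let $\partial_{y_1}+v^i\partial_{x_i}\in D$, so that $v=0$ on the leaf. Then
\[
\alpha_{1\bar j}=-v^i\alpha_{i\bar j},\qquad\alpha_{1\bar1}=v^i\overline{v^j}\alpha_{i\bar j}.
\]
At a point of the leaf where $\alpha_{i\bar j}=\delta_{ij}$, closedness of $\alpha$ gives
\[
\partial_1\alpha_{i\bar j}=-\partial_iv^j,\qquad
\partial_1\partial_{\bar1}\alpha_{i\bar i}=\partial_i\partial_{\bar i}\alpha_{1\bar1}=\sum_k\bigl(|\partial_iv^k|^2+|\partial_{\bar i}v^k|^2\bigr).
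\]
Hence
\[
\partial_1\partial_{\bar1}\log\det(\alpha_{i\bar j})=\sum_{i,k}|\partial_{\bar i}v^k|^2.
\]
The derivatives of $v$ along the leaf vanish, and the direction $\partial_{y_1}$ in the leaf is arbitrary. This proves the first two assertions. The last follows because $\Gamma\wedge\alpha^d\wedge\Omega^{m-d-1}$ is a positive multiple of the trace of $\Gamma|_D$ times the volume form.
\end{proof}

\begin{proposition}[Related to Theorem~\ref{main1}(2)]\label{holomorphic}
If $N$ has a K\"ahler metric with $\HBC\le0$, then the null foliation of every regular metric $h$ on $E$ is holomorphic.
\end{proposition}

\begin{proof}
Assume $d<m$. Let $h_0$ be the induced metric, with associated $s_0$ and $\alpha_0$. Lemma~\ref{null}, applied to $h$ with $\varphi=s_0$, gives $D\subset\ker\alpha_0$. So $\alpha_0$ has rank at most $d$.

On the open set where $\alpha_0^d\ne0$, we have $\ker\alpha_0=D$. There $D$ is holomorphic by Proposition~\ref{induced}, so $\Gamma|_D=0$. It follows that $\Gamma\wedge\alpha_0^d\wedge\Omega^{m-d-1}$ vanishes on all of $P$. Since $\alpha_0$ and $\alpha$ are cohomologous, \eqref{number} holds. Now apply Lemma~\ref{twist}.
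\end{proof}

\subsection{The Condition at the Zero Section}

\begin{proposition}\label{necessary}
Suppose that a K\"ahler metric on $N$ with $\HBC\le0$ induces $(\omega,h)$, and that $h$ is regular. Then \eqref{C0} holds.
\end{proposition}

\begin{proof}
By Proposition~\ref{induced}, $D$ is holomorphic. Locally on $P$, let $x$ be holomorphic coordinates on the leaf space, and write $\alpha=\ddb\psi(x)$. In a suitable frame of $\mathcal O_P(-1)$, we have $s=|w|^2e^{\psi(x)}$. Thus $\lambda$ is the pullback of a K\"ahler form in the variables $(x,w)$, and $\mathcal K=\ker d(x,w)$.

By Lemma~\ref{null}, the potential $\varphi$ of Lemma~\ref{average} is also locally a function of $(x,w)$. So are the remainders
\[
\varphi^t=t^{-2}(\varphi\circ\rho_{\sqrt t}-ts),\qquad0<t\le1.
\]
They are uniformly bounded in $C^4$ near $\{s=1\}$.

Cover $\{s=1\}$ by finitely many such charts, and project jets to the $(x,w)$-space. Using \eqref{bochner} for $\lambda$ there, we get
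\[
Q_{\varphi^t}\le C_1\bigl(|\nabla_af_b|_\lambda^2+|f_a|_\lambda^2|f_b|_\lambda^2\bigr)\le C_1Q_s+C_2|f_a|_\lambda^2|f_b|_\lambda^2
\]
on $\{s=1\}$. Put $t'=t+C_1t^2\ge t$. Then
\[
0\le Q_\omega+tQ_s+t^2Q_{\varphi^t}\le Q_\omega+t'Q_s+C_2t'^2|f_a|_\lambda^2|f_b|_\lambda^2 .
\]
The parameter $t'$ takes every value in $(0,1]$. Applying $\rho_{\sqrt{t'}}$ to the jet gives \eqref{C0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Propositions~\ref{induced} and~\ref{necessary} show that (a) implies (c). If $D$ is holomorphic, then \eqref{Cinf} holds, so Proposition~\ref{global} shows that (c) implies (b). The metric in (b) induces $(\omega,h)$, which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(1) and (2)]
In (1), necessity follows from Lemma~\ref{average}, and sufficiency from Propositions~\ref{automatic} and~\ref{near}. In (2), necessity is Proposition~\ref{holomorphic}, and sufficiency follows from Propositions~\ref{automatic} and~\ref{global}. The equivalence with \eqref{number} is Lemma~\ref{twist}.
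\end{proof}

\section{Vector Bundles over Curves}

We use two facts about a bundle on a compact Riemann surface. It is ample if all its nonzero quotient bundles have positive degree \cite{Hartshorne}. If it is ample, then it is Griffiths-positive \cite{Umemura,CF}.

\begin{proof}[Proof of Theorem~\ref{main1}(3)]
Let $M$ be a compact curve with $\cHBC_{\le0}$, so that its genus is at least one. Let $h$ be a seminegative metric on $E$. We begin with a standard splitting.

By the curvature formula for subbundles, every subbundle of $E$ has degree at most zero. A subbundle of degree zero is flat and has vanishing second fundamental form. Choose such a subbundle $U$ of maximal rank, possibly zero. Then $E=U\oplus E'$ holomorphically, with $U$ unitary flat. Every nonzero subbundle of $E'$ has negative degree, so $E'^*$ is ample.

The space $\Tot(U)$ has a complete local product metric with $\HBC\le0$. Since $N$ is a closed submanifold of $\Tot(U)\times\Tot(E')$, it suffices to treat $E'$. If the genus is at least two, then $M$ has $\cHBC_{<0}$ and $E'<_{\Gr}0$. Theorem~\ref{main1}(2) applies with $D=0$.

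If $M$ is elliptic, let $F$ be the pullback of $E'^*$ by multiplication by an integer $l$. This multiplies the Harder--Narasimhan slopes by $l^2$, so they all exceed $1$ for large $l$. By Serre duality, $H^1(M,F(-x))=0$ for every $x\in M$. Hence $F$ is globally generated, and $\Tot(F^*)$ is a closed submanifold of a flat manifold $M\times\C^q$.

The induced metric on $\Tot(F^*)$ is complete and has $Q\ge0$. The same holds for the sum of its translates under the deck group of $\Tot(F^*)\to\Tot(E')$. This sum descends to $\Tot(E')$.
\end{proof}

\section{Vector Bundles in the Negative Case over Noncompact Bases}

\begin{proof}[Proof of Theorem~\ref{main3}]
Necessity follows as in \cite[Section~2]{Wang}: curvature decreases on submanifolds and subbundles, and $M$ is closed in $N$. Conversely, let $\omega$ be complete with $\HBC<0$, let $h$ be Griffiths-negative, and let $\psi\ge0$ be a smooth plurisubharmonic exhaustion of $M$.

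\emph{Step 1: the zero section.} We follow the computation in \cite[Section~5]{Wang}. Let $A>0$ be a smooth function on $M$. In the notation of \eqref{expand}, at $w=0$ we have
\[
Q_{As^2}=2A\bigl(|\xi|^2|\zeta|^2+|\langle\xi,\zeta\rangle|^2\bigr).
\]
The only term of \eqref{expand} that can be negative there is $2\Re\Theta_{X\overline Y}(\zeta,\xi)$. Locally it is bounded by $C|X||Y||\xi||\zeta|$. So it is absorbed by $\frac12Q_\omega+\frac12Q_{As^2}$ once $A$ is large enough on each compact set. Then
\[
\eta_0=\pi^*\omega+\ddb(s+As^2)
\]
is strict along $M$.

\emph{Step 2: high powers.} Let $s$ be the squared norm of any Griffiths-negative metric. Let $Z_0$ be the covariant derivative $\nabla_af_b$ of the projected jet, for the K\"ahler form $\alpha$. Over a fixed compact subset of $M$, \eqref{bochner} and \eqref{power} give
\[
Q_{s^k}\ge s^k\bigl(|Z_0+kW|_\alpha^2+|p+k\sigma\tau|^2+B\bigr)\ge0
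\]
for large $k$. The brackets for $k$ and $k+1$ add up to at least
\[
ck^{-2}\bigl(|Z_0|_\alpha^2+|W|_\alpha^2+|p|^2+|\sigma\tau|^2+B\bigr).
\]
By \eqref{Xi}, on a compact subset of $\{s>1\}$ we therefore have
\begin{equation}\label{large}
Q_{s^k+s^{k+1}}\ge c'k^{-2}\vartheta^k\|f\|^2
\end{equation}
for some $c'>0$ and $\vartheta>1$ independent of $k$.

\emph{Step 3: exhaustion.} Put $N_i=\{\psi\le i,\ s\le i\}$. Suppose that $\eta_i$ is closed, circle-invariant, and strict on $M\cup N_i$. This holds for $i=0$. The set $K\subset N_{i+1}$ where $\eta_i$ is not strict is compact and disjoint from $M\cup N_i$. So there is $\varepsilon>0$ such that, at each point of $K$, we have $s\ge\varepsilon$ and $\max(s,\psi)\ge i+2\varepsilon$.

For large $\mu$, the functions
\[
s_1=\frac{s}{i+\varepsilon},\qquad s_2=e^{\mu(\psi-i-\varepsilon)}s
\]
satisfy $\max(s_1,s_2)<1$ on $N_i$ and $\max(s_1,s_2)>1$ on $K$. Both are squared norms of Griffiths-negative metrics. Choose $\chi\in C_c^\infty(M)$ equal to $1$ near $\{\psi\le i+1\}$, and set
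\[
\eta_{i+1}=\eta_i+\ddb\Bigl(\chi\sum_{j=1}^2(s_j^k+s_j^{k+1})\Bigr).
\]
Take $k\ge3$ large. The increment has $Q\ge0$ over $\{\psi\le i+1\}$, and $\eta_{i+1}$ is strict on $K$ by \eqref{large}. The increment vanishes to order at least four along $M$, and its $C^i$ norm on $N_i$ is at most $2^{-i}$. Thus $\eta_{i+1}$ is strict on $M\cup N_{i+1}$.

The forms $\eta_i$ converge in $C^\infty_{\rm loc}$ to a circle-invariant form $\eta$ inducing $(\omega,h)$. On $N_i$ we have $Q_\eta\ge Q_{\eta_i}$. So $\eta$ is K\"ahler with $\HBC<0$.

\emph{Step 4: completeness.} For a tangent vector $v$, the function $t\mapsto|d\rho_t(v)|_\eta^2$ is radial and subharmonic. So it is nondecreasing in $|t|$. Taking $t=0$ gives $\eta\ge\pi^*\omega$. Taking $t=s^{-1/2}$ shows that $|d\log s|_\eta$ is bounded on $\{s\ge1\}$ over each compact subset of $M$. A path of finite length thus stays over a compact subset of $M$, with $s$ bounded along it. Hence $\eta$ is complete.
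\end{proof}

\section{Counterexamples in the Nonpositive Case}

The two examples below prove Theorem~\ref{main1}(4).

\subsection{An Obstruction at the Zero Section}
Let $\Sigma$ be a smooth plane quintic, of genus $6$. Let $\Delta\subset\Sigma\times\Sigma$ be the diagonal and let $o\in\Sigma$. The bundle $(\mathcal O(1)\boxtimes\mathcal O(1))(-\Delta)$ is generated by the minors $x_iy_j-x_jy_i$. Hence
\[
\mathcal A=\bigl(\mathcal O(1)(o)\boxtimes\mathcal O(1)(o)\bigr)(-\Delta)
\]
is ample. Since $\Delta^2=-10$,
\begin{equation}\label{degrees}
\mathcal A\cdot(\Sigma\times\{o\})=\mathcal A\cdot(\{o\}\times\Sigma)=5,\qquad\mathcal A\cdot\Delta=22.
\end{equation}

For $l\ge2$, let $\Sigma_l\to\Sigma$ be the unramified cover with group $H_1(\Sigma,\mathbb Z/l)$. Every class in $H^1(\Sigma,\mathbb Z)$ or $H^2(\Sigma,\mathbb Z)$ becomes divisible by $l$ on $\Sigma_l$. By the K\"unneth formula and the Lefschetz $(1,1)$-theorem, there is a line bundle $L_l$ on $\Sigma_l\times\Sigma_l$ such that $-l\,c_1(L_l)$ is the pullback of $c_1(\mathcal A)$. It is negative.

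\begin{proposition}\label{product}
For all large $l$, no neighborhood of the zero section in $\Tot(L_l)$ has a K\"ahler metric with $\HBC\le0$.
\end{proposition}

\begin{proof}
Suppose that such a metric exists for infinitely many $l$, and let it induce $(\omega,h)$. We use local product coordinates $(z_1,z_2)$.

\emph{Step 1: a linear inequality.} As in \cite{Yang}, the function $|\partial_{z_2}|_\omega^2$ is subharmonic on the compact curve $\Sigma_l\times\{z_2\}$, hence constant. So $Q_\omega=0$ on jets lying over $(a,b)\mapsto(z_1+a,z_2+b)$. Lemma~\ref{average} gives
\begin{equation}\label{two}
\partial_1\partial_{\bar1}\partial_2\partial_{\bar2}\bigl(|w|^2e^\psi\bigr)\ge0
\end{equation}
for every local holomorphic function $w$ and every local potential $\psi$ of $\alpha\ge0$.

Write $\alpha=\alpha'+\ddb g$, where $\alpha'$ is pulled back from $\Sigma\times\Sigma$. Replace $g$ by $\log\sum_\iota e^{g\circ\iota}$, summing over the deck transformations $\iota$. This preserves semipositivity. It also preserves \eqref{two}, which is linear in $e^\psi$. We may therefore assume that $\alpha$ is the pullback of $\beta/l$, where $\beta=\beta^{(l)}$ is a smooth semipositive form in $2\pi c_1(\mathcal A)$.

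By \eqref{power} with $k=1$ and $\tau=p=0$, inequality \eqref{two} implies
\[
\partial_1\partial_{\bar1}\alpha_{2\bar2}+2\Re(\bar\sigma\,\partial_1\alpha_{2\bar2})+|\sigma|^2\alpha_{2\bar2}+2\alpha_{1\bar1}\alpha_{2\bar2}\ge0\qquad(\sigma\in\C).
\]
Minimizing over $\sigma$ gives
\begin{equation}\label{log}
\partial_1\partial_{\bar1}\log\beta_{2\bar2}\ge-\frac2l\,\beta_{1\bar1}\qquad\text{where }\beta_{2\bar2}>0.
\end{equation}

\emph{Step 2: the diagonal entries almost split.} Fix an area form $dA$ of mass one on $\Sigma$. For fixed $z_2$, consider the function $F=\beta_{2\bar2}(\cdot,z_2)$ on $\Sigma$, and assume $F\not\equiv0$. An upper semicontinuous function that is subharmonic where it is finite is subharmonic. So \eqref{log} holds as an inequality of currents on $\Sigma\times\{z_2\}$.

By \eqref{degrees}, $\ddb\log F$ is then a measure of total mass zero and total variation at most $40\pi/l$. Put $v=\log F-\int\log F\,dA$. The Green function of $\Sigma$ has a logarithmic pole, so Green's formula and Jensen's inequality give
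\[
\int_\Sigma e^{cl|v|}\,dA\le C,
\]
with $c,C>0$ depending only on $(\Sigma,dA)$. If $cl\ge1$, then $|e^v-1|\le(cl)^{-1}e^{cl|v|}$. Hence $\|e^v-1\|_{L^1}=O(1/l)$. For large $l$ it follows that
\[
\int_\Sigma|F-F_0|\,dA\le\frac{C'}{l}F_0,\qquad F_0=\int_\Sigma F\,dA .
\]
This is also true if $F\equiv0$.

The form $T_2^{(l)}=F_0(z_2)\sqrt{-1}\,dz_2\wedge d\bar z_2$ on $\Sigma$ is semipositive of mass $10\pi$. We have shown that the $(2,\bar2)$-component of $\beta$ differs from $\pr_2^*T_2^{(l)}$ by $O(1/l)$ in $L^1$. The same argument applies to the $(1,\bar1)$-component.

\emph{Step 3: the limit.} A subsequence of $\beta^{(l)}$ converges to a closed positive current $T\in2\pi c_1(\mathcal A)$. By Step~2,
\[
T=\pr_1^*T_1+\pr_2^*T_2+\gamma,\qquad
\gamma=\sqrt{-1}\,(\gamma_{1\bar2}\,dz_1\wedge d\bar z_2+\overline{\gamma_{1\bar2}}\,dz_2\wedge d\bar z_1),
\]
where $T_1$ and $T_2$ are positive measures of mass $10\pi$. The current $\gamma$ is closed. So $\gamma_{1\bar2}$ is holomorphic in $z_1$ and antiholomorphic in $z_2$, and $\gamma$ is smooth.

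Near the diagonal, use the same coordinate on both factors and evaluate $T$ on $\partial_{z_1}-\partial_{z_2}$. This gives
\[
2\Re\gamma_{1\bar2}(z_1,z_2)\le T_1(z_1)+T_2(z_2)
\]
as distributions. Test against $\chi(z_1)\kappa_\varepsilon(z_1-z_2)$, where $\chi\ge0$ and $\kappa_\varepsilon\ge0$ is an approximate identity. Letting $\varepsilon\to0$ gives $\gamma|_\Delta\le T_1+T_2$. Hence $\int_\Delta\gamma\le20\pi$. On the other hand, \eqref{degrees} gives
\[
\int_\Delta\gamma=44\pi-10\pi-10\pi=24\pi,
\]
a contradiction.
\end{proof}

For $n\ge2$, $r\ge1$ and large $l$, take
\[
M=\Sigma_l\times\Sigma_l\times\Sigma^{n-2},\qquad E=\bigl(L_l\boxtimes K_\Sigma^{-1}\boxtimes\dots\boxtimes K_\Sigma^{-1}\bigr)^{\oplus r}.
\]
Then $M$ has $\cHBC_{\le0}$ and $E<_{\Gr}0$. A K\"ahler metric with $\HBC\le0$ near the zero section would restrict to one near the zero section of $\Tot(L_l)$. This contradicts Proposition~\ref{product} and proves the first assertion of Theorem~\ref{main1}(4).

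\subsection{An Obstruction at Infinity}
Regard $\mathbb B^2$ as the space of negative lines $\ell\subset\C^{2,1}$. Let $S=\Lambda\backslash\mathbb B^2$, where $\Lambda<\mathrm{SU}(2,1)$ is a torsion-free cocompact lattice. Then $S$ has $\cHBC_{<0}$. The bundle with fiber $\C^{2,1}/\ell$ descends to a rank two bundle $E\to S$. Give it the metric coming from $\C^{2,1}/\ell\simeq\ell^\perp$.

The pair $(P,\mathcal O_P(-3))$ is the pair $(H,L_H)$ of \cite[Section~6]{Wang}, where it is pulled back to a negatively curved threefold. Theorem~\ref{main1}(2) lets us work on the surface itself.

\begin{proposition}\label{ball}
This metric on $E$ is regular, and $\Tot(E)$ has no K\"ahler metric with $\HBC\le0$.
\end{proposition}

\begin{proof}
Write $\ell=\C(z,1)$, and represent vectors of $E$ by $(w,0)$ with $w\in\C^2$. Then
\[
s=|w|^2+\frac{|\langle w,z\rangle|^2}{1-|z|^2}.
\]
At $z=0$, a tangent vector $(X,\xi)$ has
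\[
|(X,\xi)|_\lambda^2=|\xi|^2+|\langle w,X\rangle|^2.
\]
The group $\mathrm{SU}(2,1)$ acts transitively on the projectivized bundle over $\mathbb B^2$. So $\alpha$ is semipositive of constant rank two.

Along the fiber $\mathbb P(E_0)$, the line $D_{[w]}$ projects isomorphically onto $w^\perp\subset T_0^{1,0}\mathbb B^2$. The map $[w]\mapsto w^\perp$ is antiholomorphic and nonconstant. Hence $D$ is not holomorphic, and Proposition~\ref{holomorphic} applies.
\end{proof}

This completes the proof of Theorem~\ref{main1}.

\begin{remark}\label{generic}
For $E\oplus K_S^{-1}$, the form $\alpha$ is semipositive, and it is positive on a dense open set. So its null distribution is zero wherever the rank is maximal. Yet the total space contains $\Tot(E)$, and therefore has no K\"ahler metric with $\HBC\le0$. A criterion for all seminegative bundles must take account of the locus where the rank drops.
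\end{remark}

\end{document}
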